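\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
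\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\pd}{\operatorname{proj.dim}}

\begin{document}

\title{Auslander regularity for Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ko, Mazorchuk and Mr{\dj}en proved that blocks of (parabolic) category $\cO$ are Auslander regular. We extend this to $(\g,H)$-modules, where $\g$ is any finite dimensional Lie algebra and $H$ is any parabolic subgroup of a reductive group acting in a Harish-Chandra pair, and we compute the grade of every module. In particular, Harish-Chandra modules are Auslander regular for every real reductive group and every generalized infinitesimal character. We also show that the extension to all spherical subgroups is false.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and description of the results}\label{s1}

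\subsection{Category $\cO$ and Harish-Chandra modules}

We work over $\C$. A \emph{Harish-Chandra pair} $(\g,H)$ consists of a finite dimensional Lie algebra $\g$, a linear algebraic group $H$ acting on $\g$ by automorphisms, and an equivariant embedding $\h=\operatorname{Lie}H\subset\g$ for which this action differentiates to the adjoint one. A \emph{$(\g,H)$-module} is a $\g$-module with a compatible rational action of $H$ whose differential is the action of $\h\subset\g$. Let $\cC(\g,H)$ be the category of finitely generated $(\g,H)$-modules.

There are two classical examples. If $H$ is a parabolic subgroup of a simply connected semi-simple group with Lie algebra $\g$, then $\cC(\g,H)$ is the integral part of the parabolic category $\cO$. If $\g$ is the complexified Lie algebra of a real reductive group and $H$ is the complexification of a maximal compact subgroup, then the finite length objects of $\cC(\g,H)$ are the Harish-Chandra modules. By \cite{BG}, category $\cO$ itself embeds into the second example for a complex group.

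\subsection{Auslander regularity}

The \emph{grade} $j(M)$ of a module $M$ over a noetherian ring $\Lambda$ is the least $i$ with $\Ext^i_\Lambda(M,\Lambda)\neq0$. The ring is \emph{Auslander-Gorenstein} if it has finite injective dimension on both sides and, for every finitely generated left or right module $M$, all submodules of $\Ext^i_\Lambda(M,\Lambda)$ have grade at least $i$. It is \emph{Auslander regular} if, in addition, its global dimension is finite.

For a finite dimensional algebra, the condition on grades says that the $i$-th term of the minimal injective coresolution of $\Lambda$ has projective dimension at most $i$, see \cite[Theorem~3.7]{FGR}. Section~\ref{s2} explains how these notions apply to categories.

\subsection{Motivation}

According to \cite[Theorem~A]{KMM}, blocks of (parabolic) category $\cO$ are Auslander regular and blocks of $\mathcal S$-subcategories in $\cO$ are Auslander-Gorenstein. The proof uses Koszul and Ringel duality, Kazhdan-Lusztig combinatorics and the projective dimensions computed in \cite{Ma1,Ma2}. Consequences and related results can be found in \cite{Ma7,KMT,KM}, and Whittaker categories are studied in \cite{Wh}.

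Harish-Chandra modules of a general real group have no highest weight structure, so that proof does not carry over. This raises the question of which pairs $(\g,H)$ the theorem holds for.

\subsection{The main result}

Let $(\g,K)$ be a Harish-Chandra pair with $K$ reductive. Let $H\subset K$ be a parabolic subgroup, that is, $K/H$ is complete. After replacing $K$ by a subgroup of finite index, we assume that $K/H$ is connected.

For $M\in\cC(\g,H)$, the space $\Gamma(M)$ of sections of the associated bundle on $K/H$ is a module over $U(\g)\otimes D(K/H)$, where $D$ denotes global differential operators. Let $d(M)$ be the Gelfand-Kirillov dimension of $\Gamma(M)$. If $H=K$, then $d(M)=\GK M$.

\begin{thmx}\label{thmA}
Let $c=\dim\g-\dim L$, where $L$ is a Levi factor of $H$. The category $\cC(\g,H)$ has enough projectives and is Auslander regular of global dimension $c$. For every non-zero $M\in\cC(\g,H)$, we have
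\[
j(M)=c-d(M).
\]
\end{thmx}

The case $\fk=\g$ is that of parabolic category $\cO$. Our proof recovers all of \cite[Theorem~A]{KMM} without Kazhdan-Lusztig theory, see Corollary~\ref{corO}.

\subsection{Real reductive groups}

The case $H=K$ gives the following.

\begin{thmx}\label{thmB}
Let $(\g,K)$ come from a real reductive group of Harish-Chandra class and real rank $r$. Let $\chi$ be the infinitesimal character of some simple $(\g,K)$-module, and let $\delta$ be the least Gelfand-Kirillov dimension of such a module.
\begin{enumerate}[$($a$)$]
\item The category $\cB_\chi$ of Harish-Chandra modules with generalized infinitesimal character $\chi$ is Auslander regular of global dimension $\dim(\g/\fk)-\delta$. A non-zero $M\in\cB_\chi$ has grade $\dim(\g/\fk)-\GK M$.
\item There are $z_1,\dots,z_r\in Z(\g)$ such that the modules in $\cB_\chi$ killed by all $z_i-\chi(z_i)$ form the module category of a finite dimensional Auslander-Gorenstein algebra. Its injective dimension is $\dim(\g/\fk)-r-\delta$.
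\item If the group is split, the category in $($b$)$ can be taken to be that of all Harish-Chandra modules with infinitesimal character $\chi$.
\end{enumerate}
\end{thmx}

Here $\chi$ may be singular or non-integral.

\subsection{The limits of the theorem}

Let $G$ be a connected reductive group. Call $H\subset G$ \emph{relatively parabolic} if it is a parabolic subgroup of some reductive subgroup of $G$. Recall that $H$ is \emph{spherical} if it has finitely many orbits on the flag variety. In that case each central character carries finitely many simple $(\g,H)$-modules, so one might expect Theorem~\ref{thmB}(a) to extend to all spherical $H$. It does not.

\begin{thmx}\label{thmC}
\hspace{1mm}
\begin{enumerate}[$($a$)$]
\item For connected $H\subset G$, the module $U(\g)\otimes_{U(\h)}\C$ is projective in $\cC(\g,H)$ if and only if $H$ is relatively parabolic.
\item If $H$ is spherical and relatively parabolic, then, for every $\chi$, the objects of $\cC(\g,H)$ with generalized central character $\chi$ form an Auslander regular category.
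\item Let $H\subset\mathrm{SL}_3$ be the stabilizer of two distinct points of $\mathbb P^2$. Then $H$ is spherical, but the objects of $\cC(\mathfrak{sl}_3,H)$ with generalized trivial central character do not form an Auslander-Gorenstein category.
\end{enumerate}
\end{thmx}

Thus Theorem~\ref{thmA} covers exactly those connected subgroups for which the analogue of the dominant Verma module is projective. We do not classify the remaining spherical subgroups whose blocks are Auslander regular.

\subsection{The method}

We realize each category as equivariant modules over an Auslander-Gorenstein filtered algebra $\cA$. We then show that a shift of $\mathrm{RHom}_\cA(-,\cA)$ is the duality with respect to the projective objects of the category.

The homological theory of filtered rings that we use is due to Bj\"ork, Levasseur and Stafford-Zhang \cite{Bj,Le,SZ}. The cohomological duality for Harish-Chandra modules is known, see \cite{BL} for bimodules and \cite{GY} for $(\g,K)$-modules. For $\mathrm{SL}_2(\mathbb R)$, the Serre functor is studied in \cite{BGn}. The passage from category $\cO$ to equivariant modules goes back to \cite{BG,BB}.

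\section{Auslander regular categories}\label{s2}

\subsection{Rings}

We need two known facts.
\begin{enumerate}[(R1)]
\item Over an Auslander-Gorenstein ring, a subquotient of a finitely generated module $M$ has grade at least $j(M)$, see \cite[Proposition~4.5]{Le}.
\item Let $\cA=\bigcup_{i\geq0}F_i$ be a filtered algebra with $F_0=\C$, such that $\gr\cA$ is a finitely generated commutative Gorenstein algebra of dimension $n$. Then $\cA$ is noetherian and Auslander-Gorenstein, and $j(M)+\GK M=n$ for all non-zero finitely generated $M$. See \cite[Theorem~4.1]{Bj} and \cite[Lemma~4.4]{SZ}.
\end{enumerate}

\subsection{Categories with enough projectives}

Let $\cC$ be a linear abelian category with noetherian objects and enough projectives. Let $\mathcal P$ be its subcategory of projectives, and let $\cC^\vee$ be the category of finitely presented covariant linear functors from $\mathcal P$ to vector spaces. Assume that $\cC^\vee$ is also abelian with noetherian objects. Its projectives are the functors $\Hom(P,-)$, so $\cC^{\vee\vee}\simeq\cC$. For $M\in\cC$, put
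\[
E^i(M)=\Ext^i_\cC(M,-)|_{\mathcal P}\in\cC^\vee,\qquad j(M)=\min\{i: E^i(M)\neq0\}.
\]
We call $\cC$ \emph{Auslander-Gorenstein} if the following holds in both $\cC$ and $\cC^\vee$: the functor $E^i$ vanishes for large $i$, and every subobject of $E^i(M)$ has grade at least $i$. We call $\cC$ \emph{Auslander regular} if, in addition, both categories have finite global dimension.

For $\cC=\Lambda\text{-mod}$, the category $\cC^\vee$ consists of right $\Lambda$-modules, and these are the usual notions. They pass to direct summands of $\cC$.

\subsection{Length categories}\label{s2.3}

By a \emph{Noether algebra} we mean a ring $\Lambda$ that is module-finite over a central noetherian local $\C$-algebra with residue field $\C$. We use the following standard properties.
\begin{itemize}
\item The modules of finite length are the finite dimensional ones. By the Artin-Rees lemma, extensions between them may be computed in the category of finite length modules.
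\item By Nakayama's lemma, projective dimension is detected by extensions to simple modules, and finite injective dimension by extensions from simple modules.
\end{itemize}
A length category is called Auslander-Gorenstein (respectively, Auslander regular) if it is equivalent to the category of finite length modules over a Noether algebra with this property. Grades are then computed over this algebra.

If the category is $A\text{-mod}$ with $A$ finite dimensional, then the Noether algebra is Morita equivalent to $A$. Hence the definition agrees with that of \cite{KMM}.

\section{Regularity for equivariant modules}\label{s3}

\subsection{Gorenstein pairs}

Let $\cA$ be as in (R2). Let a reductive group $K$ act rationally on $\cA$ by filtered automorphisms. Assume given an equivariant Lie algebra map $\varphi:\fk\to F_1$ such that the differential of the action is $x\mapsto[\varphi(x),-]$. We call $(\cA,K)$ a \emph{Gorenstein pair} if the images in $F_1/F_0$ of a basis of $\fk$ form a regular sequence in $\gr\cA$.

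A \emph{weakly equivariant} module is an $\cA$-module with a compatible rational action of $K$. It is an \emph{$(\cA,K)$-module} if the differential of the latter action is given by $\varphi$. Let $\cC=\cC(\cA,K)$ be the category of finitely generated $(\cA,K)$-modules. Let $\cC^r$ be the same category for $(\cA^{\mathrm{op}},K,-\varphi)$, viewed as a category of right modules.

For a finite dimensional $K$-module $V$, put
\[
P_V=\cA\otimes_{U(\fk)}V\in\cC,\qquad P^r_V=V\otimes_{U(\fk)}\cA\in\cC^r.
\]
We have $\Hom_\cC(P_V,M)=\Hom_K(V,M)$. As $K$ is reductive, $P_V$ is projective. Every object of $\cC$ is a quotient of some $P_V$.

A finitely generated weakly equivariant module $M$ has a resolution by modules $\cA\otimes V$. These are free over $\cA$ and projective among weakly equivariant modules. Hence $\Ext^i_\cA(M,\cA)$ is a weakly equivariant right module, functorially in $M$.

\subsection{Duality for projectives}

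Put $k=\dim K$.

\begin{lemma}\label{lemdual}
Let $(\cA,K)$ be a Gorenstein pair. If $P\in\cC$ is projective, then $\Ext^i_\cA(P,\cA)=0$ for $i\neq k$. The functor $P\mapsto P^\dagger=\Ext^k_\cA(P,\cA)$ is an anti-equivalence between the projectives of $\cC$ and those of $\cC^r$.
\end{lemma}

\begin{proof}
Consider the Chevalley-Eilenberg complex $\cA\otimes\bigwedge^\bullet\fk\otimes V$, whose zeroth homology is $P_V$. Filter it by giving $\fk$ degree one and $V$ degree zero. The associated graded complex is the tensor product of $V$ with the Koszul complex of a regular sequence. Hence our complex is a finite free resolution of $P_V$.

Apply $\Hom_\cA(-,\cA)$ and use $\bigwedge^p\fk^*\cong\bigwedge^{k-p}\fk\otimes\det\fk^*$. Since $\fk$ is unimodular, we obtain the Chevalley-Eilenberg complex of $P^r_{V^*\otimes\det\fk^*}$, which is a resolution for the same reason. Therefore $\Ext^i_\cA(P_V,\cA)=0$ for $i\neq k$, and
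\[
P_V^\dagger\cong P^r_{V^*\otimes\det\fk^*}.
\]
The same holds with left and right exchanged. A complex of finitely generated free modules is naturally isomorphic to its double dual, so $P_V^{\dagger\dagger}\cong P_V$ naturally. Every projective is a summand of some $P_V$, and the lemma follows.
\end{proof}

\subsection{$\cC(\cA,K)$ is Auslander-Gorenstein}

\begin{theorem}\label{thmgen}
Let $(\cA,K)$ be a Gorenstein pair and put $c=\GK\cA-k$. There is an equivalence $\cC^\vee\simeq\cC^r$ under which
\begin{equation}\label{eqE}
E^i(M)\cong\Ext^{i+k}_\cA(M,\cA),\qquad M\in\cC,\quad i\in\mathbb Z.
\end{equation}
The category $\cC$ is Auslander-Gorenstein, $E^i=0$ for $i>c$, and $j(M)=c-\GK M$ for $M\neq0$.
\end{theorem}

\begin{proof}
The category $\cC^r$ is equivalent to that of finitely presented contravariant functors on its projectives. By Lemma~\ref{lemdual}, sending $N$ to the functor $P\mapsto\Hom(P^\dagger,N)$ is therefore an equivalence $\cC^r\to\cC^\vee$. It takes $Q^\dagger$ to $\Hom(Q,-)$, for each projective $Q\in\cC$.

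Let $P_\bullet\to M$ be a projective resolution in $\cC$. Then $E^i(M)$ corresponds to $H^i(P_\bullet^\dagger)$. On the other hand, we have the spectral sequence of weakly equivariant modules
\[
\Ext^q_\cA(P_p,\cA)\Rightarrow\Ext^{p+q}_\cA(M,\cA).
\]
By Lemma~\ref{lemdual}, it is concentrated in the row $q=k$. This proves \eqref{eqE}, with both sides zero for $i<0$. The same formula holds for $\cC^r$.

It follows that the grade of an object of $\cC$ or $\cC^r$ is its grade over $\cA$ minus $k$. By (R2), this is $c-\GK M$.

A subobject of $E^i(M)$ is a submodule of $\Ext^{i+k}_\cA(M,\cA)$. By (R2), it has grade at least $i+k$ over $\cA$, hence at least $i$ in $\cC^r$. Since non-zero objects have grade at most $c$, this also forces $E^i(M)=0$ for $i>c$. The argument is symmetric in left and right.
\end{proof}

\section{Regularity for $(\g,H)$-modules}\label{s4}

\subsection{Tensor products with an enveloping algebra}

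Let $(\g,K)$ be a Harish-Chandra pair with $K$ reductive. Let $\cD$ be an algebra as in (R2), with an action of $K$ and a map $\varphi_\cD$ as in Section~\ref{s3}. We impose no condition on the symbols of $\varphi_\cD$. Put
\[
\cA=U(\g)\otimes\cD,\qquad\varphi(x)=x\otimes1+1\otimes\varphi_\cD(x).
\]

\begin{proposition}\label{proptensor}
The pair $(\cA,K)$ is Gorenstein. If $\cD$ has finite global dimension, then $\cC(\cA,K)$ is Auslander regular.
\end{proposition}

\begin{proof}
The algebra $\gr\cA=S(\g)\otimes\gr\cD$ is a polynomial ring over $\gr\cD$, so it is Gorenstein. The symbols of $\varphi(x)$, for $x$ in a basis of $\fk$, form part of a system of polynomial generators over $\gr\cD$. Hence they are a regular sequence.

Assume that $\cD$ has global dimension $m<\infty$. We temporarily allow modules that are not finitely generated. A $(U(\fk)\otimes\cD,K)$-module is the same as a weakly equivariant $\cD$-module: the action of $x\in\fk$ is forced to be the differential of the $K$-action minus $\varphi_\cD(x)$.

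For finitely generated $X$, extensions from $X$ to $Y$ in this category are $\Ext_\cD^i(X,Y)^K$. The category is locally noetherian, so Baer's criterion shows that its global dimension is at most $m$.

The functor $U(\g)\otimes_{U(\fk)}-$ from this category to $(\cA,K)$-modules is exact and has an exact right adjoint. Thus all modules in its image have projective dimension at most $m$. Every $(\cA,K)$-module $M$ has the relative Koszul resolution with terms
\[
U(\g)\otimes_{U(\fk)}\Big(\bigwedge\nolimits^p(\g/\fk)\otimes M\Big),\qquad0\leq p\leq\dim(\g/\fk).
\]
Therefore $\pd M\leq m+\dim(\g/\fk)$. The same applies to $\cA^{\mathrm{op}}\cong U(\g)\otimes\cD^{\mathrm{op}}$. Now use Theorem~\ref{thmgen}.
\end{proof}

\subsection{Parabolic subgroups}

Let $H\subset K$ be as in Theorem~\ref{thmA} and take $\cD=D(K/H)$, with the filtration by order. We recall the following facts.
\begin{itemize}
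\item We have $\gr\cD=\C[T^*(K/H)]$, see \cite{BoBr}. This algebra is finitely generated of dimension $2\dim K/H$. Its spectrum has symplectic singularities, so it is Gorenstein, see \cite{Be}.
\item Taking global sections is an equivalence from $D$-modules on $K/H$ to $\cD$-modules, see \cite{BB,BoBr}. In particular, $\cD$ has finite global dimension, compare \cite{HS}.
\end{itemize}

\begin{lemma}\label{lemind}
The functor $\Gamma$ is an equivalence $\cC(\g,H)\simeq\cC(U(\g)\otimes\cD,K)$.
\end{lemma}

\begin{proof}
Taking the fiber at the base point identifies $K$-equivariant quasi-coherent sheaves $\mathcal M$ on $K/H$ with rational $H$-modules $M$. An equivariant action of $\g$ on $\mathcal M$, linear over functions, is the same as an $H$-equivariant action of $\g$ on $M$.

Given such an action, let $x\in\fk$ act on local sections by the differential of the $K$-action minus the action of $x\in\g$. These operators satisfy the Leibniz rule, commute with $\g$ and form a representation of $\fk$. They define a $D$-module structure if and only if the stabilizer subalgebra of each point acts by zero on the fiber at that point. This says precisely that $M$ is a $(\g,H)$-module.

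Hence $(\g,H)$-modules are the same as $K$-equivariant $D$-modules on $K/H$ with a commuting equivariant action of $\g$, for which the differential of the $K$-action is the sum of the two actions of $\fk$. Global sections identify these with $(U(\g)\otimes\cD,K)$-modules. On both sides, the finitely generated objects are the noetherian ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Combine Lemma~\ref{lemind}, Proposition~\ref{proptensor} and Theorem~\ref{thmgen}. The constant is
\[
c=\dim\g+2\dim K/H-\dim K=\dim\g-\dim L.
\]
An object $M$ of finite projective dimension $p$ has $E^p(M)\neq0$, so the global dimension is at most $c$. The trivial module has $\Gamma(\C)=\C$ and hence grade $c$. This gives equality.
\end{proof}

\subsection{Category $\cO$}

We check that the main theorem of \cite{KMM} is a special case.

\begin{corollary}[{\cite[Theorem~A]{KMM}}]\label{corO}
Blocks of parabolic category $\cO$ are Auslander regular. Blocks of $\mathcal S$-subcategories in $\cO$ are Auslander-Gorenstein.
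\end{corollary}

\begin{proof}
Let $K=G$ be semi-simple and simply connected, and let $P\subset G$ be parabolic. The integral blocks of $\cO^\fp$ are the blocks of $\cC(\g,P)$.

The weights of an arbitrary block lie in one coset of the weight lattice, and this coset contains a character $\lambda$ of $\fp$. Shifting $\lambda$ by a character of $P$, we may assume that localization holds for the corresponding twisted differential operators on $G/P$. Their global sections have the same associated graded algebra as $D(G/P)$. The proof of Theorem~\ref{thmA} then applies without change.

For $\mathcal S^\fp$, choose a dominant integral $\lambda$ with dot-stabilizer $W_\fp$. Let $\cD$ be the opposite of the central reduction $U_\lambda$ of $U(\g)$. Then $\gr\cD$ is the coordinate ring of the nilpotent cone, a complete intersection.

The category $\cC(U(\g)\otimes\cD,G)$ consists of the Harish-Chandra bimodules with right central character $\lambda$. By \cite[Theorem~5.9]{BG}, it is equivalent to the category of modules in $\cO$ presented by the projective covers of simples with integral $W_\fp$-antidominant highest weights. The latter is equivalent to the Serre quotient $\mathcal S^\fp$. Now apply Proposition~\ref{proptensor} and Theorem~\ref{thmgen}.
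\end{proof}

\section{Regularity for blocks of Harish-Chandra modules}\label{s5}

\subsection{Localization at a central character}

Let $(\cA,K)$ be a Gorenstein pair, with $\cC$ and $c$ as in Theorem~\ref{thmgen}. Let $Z$ be a finitely generated commutative algebra mapping to the $K$-invariant part of the center of $\cA$, and let $\fm\subset Z$ be a maximal ideal. Assume the following.
\begin{enumerate}[(F1)]
\item All morphism spaces in $\cC$ are finitely generated $Z$-modules.
\item The number of simple objects of $\cC$ killed by $\fm$ is finite and non-zero.
\end{enumerate}
Let $\cB\subset\cC$ consist of the objects killed by a power of $\fm$. Let $\delta$ be the least Gelfand-Kirillov dimension of a simple object of $\cB$.

\begin{proposition}\label{proploc}
The category $\cB$ is equivalent to that of finite length modules over an Auslander-Gorenstein Noether algebra $\Lambda$ of injective dimension $c-\delta$. Grades of objects of $\cB$, and extensions between them, are the same in $\cC$ and over $\Lambda$. If $\cC$ is Auslander regular, then so is $\Lambda$.
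\end{proposition}

\begin{proof}
Let $\cC_\fm$ be obtained from $\cC$ by localizing all morphism spaces at $\fm$. This is the Serre quotient by the objects killed by some element of $Z\setminus\fm$. The quotient functor preserves projectives and localizes extension groups.

Choose a projective $P=P_V$ that surjects onto every simple object of $\cB$. We claim that $P$ generates $\cC_\fm$.

Let $Q\in\cC$ be projective. Let $P^m\to Q$ be given by generators of the $Z$-module $\Hom(P,Q)$, and let $X$ be its cokernel. Then $\Hom(P,X)=0$, so $X$ has no simple quotient in $\cB$. Thus $X=\fm X$, and so $\Hom(Q,X)=\fm\Hom(Q,X)$. By Nakayama's lemma, the surjection $Q\to X$ vanishes in $\cC_\fm$. Hence $Q$ is a summand of $P^m$ in $\cC_\fm$, which proves the claim.

Therefore $\Phi=\Hom(P,-)_\fm$ identifies $\cC_\fm$ with $\Lambda\text{-mod}$, where $\Lambda=\End(P)^{\mathrm{op}}_\fm$ is a Noether algebra. Localization does not change morphisms or extensions starting from objects of $\cB$. If $\Phi(M)$ has finite length, then $\Phi(M)=\Phi(M/\fm^nM)$ for large $n$. So $\Phi$ identifies $\cB$ with the finite length modules and preserves their grades.

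The duality $\dagger$ is $Z$-linear. Hence $\Phi^r=\Hom(P^\dagger,-)_\fm$ identifies $\cC^r_\fm$ with right $\Lambda$-modules, and
\[
\Phi^r(E^i(M))=\Ext^i_\Lambda(\Phi(M),\Lambda).
\]
Every submodule of the right hand side is $\Phi^r(N)$ for a subobject $N\subset E^i(M)$. Localization can only increase the grade. By Theorem~\ref{thmgen} and symmetry, $\Lambda$ is Auslander-Gorenstein. Finite global dimension clearly passes from $\cC$ to $\Lambda$.

Let $n$ be the injective dimension of $\Lambda$; being finite on both sides, it is the same on both. Define $\delta'$ like $\delta$, using right modules. There are simple left and right modules of grades $c-\delta$ and $c-\delta'$, so $n$ is at least each of these numbers.

Conversely, $\Ext^n_\Lambda(S,\Lambda)\neq0$ for some simple left module $S$. This module has finite length, and a simple submodule of it has grade at least $n$. Thus $n\leq c-\delta'$. By symmetry, $n\leq c-\delta$.
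\end{proof}

\subsection{Real reductive groups}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $Z=Z(\g)$ and $\fm=\ker\chi$. For $\cA=U(\g)$, conditions (F1) and (F2) are theorems of Harish-Chandra, see \cite[3.4.1 and 5.5.6]{Wa}. Claim (a) now follows from Theorem~\ref{thmA} and Proposition~\ref{proploc}.

Let $\g=\fk\oplus\fs$ be the complexified Cartan decomposition, and identify $\g$ with $\g^*$. By \cite{KR}, the homogeneous invariants of positive degree in $S(\g)^\g$ cut out a subvariety of codimension $r$ in $\fs$. By prime avoidance, we can choose $r$ of them, say $\bar z_1,\dots,\bar z_r$, which already cut out a subvariety of codimension $r$. If the group is split, then $r$ is the rank of $\g$ and we take the basic invariants.

These elements, together with a basis of $\fk$, form a homogeneous regular sequence in $S(\g)$. Lift them to $z_i\in Z(\g)$ and put
\[
\cA=U(\g)/(z_1-\chi(z_1),\dots,z_r-\chi(z_r)).
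\]
Then $\gr\cA=S(\g)/(\bar z_1,\dots,\bar z_r)$ is a complete intersection. So $(\cA,K)$ is a Gorenstein pair with $c=\dim\fs-r$.

The space $\Hom(P_V,P_W)=\Hom_K(V,P_W)$ has a filtration with associated graded
\[
\big(V^*\otimes W\otimes\C[\fs]/(\bar z_1,\dots,\bar z_r)\big)^K.
\]
This is finitely generated over $\C[\fs]^K/(\bar z_1,\dots,\bar z_r)$. The algebra $\C[\fs]^K$ has dimension $r$. It is a direct summand of $\C[\fs]$, so the $\bar z_i$ form a regular sequence in it. Hence the quotient is finite dimensional, and so is the algebra $\Lambda$ of Proposition~\ref{proploc}. This proves (b).

In the split case the $z_i$ generate $Z(\g)$, which proves (c).
\end{proof}

\begin{remark}
The completion $\widehat\Lambda$ of the Noether algebra in Theorem~\ref{thmB}(a) is Auslander regular as well. Indeed, the argument above shows that the $z_i-\chi(z_i)$ form a central regular sequence in $\widehat\Lambda$, and that the quotient is the algebra $A$ from Theorem~\ref{thmB}(b). The corresponding adic filtration is complete, with associated graded $A[t_1,\dots,t_r]$. So $\widehat\Lambda$ is Auslander-Gorenstein by \cite[Theorem~4.2]{Ek} and \cite[Theorem~4.1]{Bj}. Its simple modules have finite projective dimension.

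The indecomposable blocks of $\cB_\chi$ correspond to direct factors of $\widehat\Lambda$, so each of them is Auslander regular too.
\end{remark}

\subsection{Spherical subgroups}

\begin{proof}[Proof of Theorem~\ref{thmC}$($b$)$]
We may assume that the category is non-zero. We verify (F1) and (F2) for $\cA=U(\g)\otimes D(K/H)$ and $Z=Z(\g)$. Condition (F2) follows from localization on the flag variety of $G$, see \cite{BB}.

Let $R$ be the quotient of $\gr\cA$ by the symbols of $\varphi(\fk)$. The associated graded of $\Hom(P_V,P_W)$ is $(V^*\otimes W\otimes R)^K$, a finitely generated $R^K$-module. So it suffices to show that $R^K$ is finite over $S(\g)^G$.

The map from $T^*(K/H)$ to its affinization is surjective. The preimage of $\operatorname{Spec}R$ in $\g^*\times T^*(K/H)$ is $K\times^H\h^\perp$. Hence the finitely generated algebra $R^K$, modulo its nilradical, embeds into
\[
\C[\h^\perp]^H=\C[T^*(G/H)]^G.
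\]
For spherical $H$, the latter is finite over $S(\g)^G$ by \cite{Kn}. This gives (F1). Now apply Theorem~\ref{thmA} and Proposition~\ref{proploc}.
\end{proof}

\subsection{$\mathfrak{sl}_2$-example}

For $\mathrm{SL}_2(\mathbb R)$, the block of the trivial module $F$ also contains two discrete series modules $D_+$ and $D_-$. By Theorem~\ref{thmB}(a), we have $j(F)=2$ and $j(D_\pm)=1$.

Now fix the value of the Casimir element. The projective cover $P_\pm$ of $D_\pm$ becomes uniserial with factors $D_\pm,F,D_\mp$, and it equals the injective envelope $I_\mp$ of $D_\mp$. The remaining projective has the coresolution
\[
0\to P_F\to I_+\oplus I_-\to I_F\to0,
\]
and $\pd I_F=1$. This agrees with Theorem~\ref{thmB}(b).

\section{Other subgroups}\label{s6}

\subsection{Projectivity of the universal module}

\begin{proof}[Proof of Theorem~\ref{thmC}$($a$)$]
The module $U(\g)\otimes_{U(\h)}\C$ represents the functor $M\mapsto M^H$. If $H$ is parabolic in a reductive subgroup $K$, then $M^H=\Gamma(M)^K$. This is exact by Lemma~\ref{lemind}.

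Conversely, assume that the module is projective. Every $(\g,H)$-module is a union of finitely generated ones, so $M\mapsto M^H$ is exact on all $(\g,H)$-modules. Restriction to $H$ preserves injectives, since it has an exact left adjoint. Thus $H^i(H,M)=0$ for all $(\g,H)$-modules $M$ and all $i>0$. Taking $M=\C[G]$, we see that the structure sheaf of $G/H$ has no higher cohomology.

Let $K\supset H$ be the observable hull of $H$, see \cite{Gr}. Then $G/K$ is quasi-affine and $\C[G/K]=\C[G/H]$. Choose functions $f_1,\dots,f_m$ on $G/K$ whose non-vanishing loci are affine and cover $G/K$. Their Koszul complex on $G/H$ is exact and has acyclic terms. Hence the $f_i$ generate the unit ideal of $\C[G/K]$, and so $G/K$ is affine. By Matsushima's criterion, $K$ is reductive.

The restriction $\C[G]\to\C[K]$ now splits as a map of $K$-modules. Therefore $\C[K]^H=\C$ and $H^i(H,\C[K])=0$ for $i>0$. In particular, $K$ is connected, and every finite dimensional $K$-module $V$ satisfies
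\begin{equation}\label{eqchi}
\sum_i(-1)^i\dim H^i(H,V)=\dim V^K.
\end{equation}

Write $H=L\ltimes U$ with $L$ reductive and $U$ unipotent, so that $H^i(H,V)=H^i(\fu,V)^L$. Choose maximal tori $S\subset L$ and $T\subset K$ with $S\subset T$. Let $W_L$ and $W$ be the Weyl groups. Put
\[
D_H=\prod_\beta(1-e^{-\beta}),\qquad D_K=\prod_\gamma(1-e^{-\gamma}),
\]
where $\beta$ runs over the weights of $S$ on $\h/\operatorname{Lie}S$ and $\gamma$ over the roots of $K$. By Weyl's integration formula, \eqref{eqchi} says that
\begin{equation}\label{eqint}
\frac1{|W_L|}\int_{S_c}\psi D_H=\frac1{|W|}\int_{T_c}\psi D_K\qquad\text{for all }\psi\in\C[T]^W.
\end{equation}
The integrals are taken over the maximal compact subgroups of the two tori.

If $S\neq T$, some non-zero $\psi_0\in\C[T]^W$ vanishes on $S$. For $\psi=|\psi_0|^2$, the left side of \eqref{eqint} is zero and the right side is positive. Hence $S=T$, and \eqref{eqint} gives
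\[
\sum_{w\in W}w(D_H)=|W_L|\,D_K.
\]
The only set of distinct roots with sum $2\rho$ is the set of all positive roots. Thus $e^{-2\rho}$ occurs in $D_K$, and hence in some $w(D_H)$. This means that the roots of $H$ contain a positive system. So $H$ is parabolic in $K$.
\end{proof}

\subsection{$\mathfrak{sl}_3$-example}

Let $G=\mathrm{SL}_3$, with diagonal torus $T$, simple roots $\alpha,\beta$ and corresponding reflections $s,t$. Let $LU$ be the standard parabolic subgroup whose Levi factor $L$ has roots $\pm\alpha$. The group $H=TU$ is the stabilizer of two points of $\mathbb P^2$. It is spherical, since a Borel subgroup has an open orbit on $\mathbb P^2\times\mathbb P^2$.

Let $\cB$ be the category of objects of $\cC(\g,H)$ with generalized trivial central character. It is a length category containing the principal block $\cO_0$. It carries the following structures.
\begin{itemize}
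\item The wall-crossing functors $\theta_s$ and $\theta_t$, which are exact and self-adjoint.
\item Twisting by a representative $n\in L$ of $s$. This preserves $\cB$ because $n$ normalizes $H$, and it commutes with $\theta_t$.
\item The usual restricted duality $\star$. Indeed, a simple object is a quotient of a module $\Delta(V)=U(\g)\otimes_{U(\fl+\fu)}V$ with $V$ a simple weight $\fl$-module, and so it has finite dimensional weight spaces.
\end{itemize}

Write $\Delta_w$ and $L_w$ for the Verma and simple modules with highest weight $w\cdot0$. We use the following standard facts about $\cO_0$, see \cite{Hu}.
\begin{enumerate}[(O1)]
\item For a simple reflection $u$, we have $\theta_uL_w=0$ if and only if $wu>w$.
\item The module $\Delta(\C)$ has composition factors $L_e,L_t$, and $\theta_tL_t$ has composition factors $L_t,L_t,L_e,L_{ts}$.
\item There are an exact sequence $0\to\Delta_e\to\theta_t\Delta_e\to\Delta_t\to0$ and an embedding $\Delta_t\subset\Delta_e$.
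\item There is a non-split extension $0\to L_s\to Y\to L_{ts}\to0$.
\end{enumerate}

For $M\in\cB$, we write $\pd M\leq m$ if $\Ext^i_\cB(M,-)=0$ for all $i>m$. By adjunction, $\theta_s$ and $\theta_t$ preserve this condition.

Let $h_0\in\operatorname{Lie}T$ satisfy $\alpha(h_0)=0$ and $\beta(h_0)=1$. For $X\in\cB$, let $X_0$ be the kernel of $h_0$ on $X$. Let $e_\alpha$ be a root vector for $\alpha$.

\begin{lemma}\label{lempd}
We have $\pd\Delta(\C)\leq2$ and $\pd\Delta_e\leq1$. For $X\in\cB$, the space $\Ext^1_\cB(\Delta_e,X)$ is the $\alpha$-weight space of $X_0/e_\alpha X_0$.
\end{lemma}

\begin{proof}
Let $\cB_\fl\subset\cC(\fl,T)$ consist of the modules with generalized trivial central character. The $\fu$-invariants of a simple object of $\cB$ have the $\fl$-central character of $w\cdot0$, for some $w\in\{e,t,ts\}$. The element $h_0$ acts on them by $0$, $-1$ or $-2$, respectively.

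Hence all eigenvalues of $h_0$ on $X$ are non-positive, and $X_0$ lies in $X^\fu$ and belongs to $\cB_\fl$. The exact functor $X\mapsto X_0$ is therefore right adjoint to the exact functor $\Delta:\cB_\fl\to\cB$. By Proposition~\ref{proploc} and Subsection~\ref{s2.3}, extensions in $\cB_\fl$ agree with those in $\cC(\fl,T)$. Thus
\[
\Ext^i_\cB(\Delta(V),X)=\Ext^i_{\cC(\fl,T)}(V,X_0),\qquad V\in\cB_\fl.
\]
For $V=\C$, this is $H^i(\fl,\operatorname{Lie}T;X_0)$, which vanishes for $i>2$. If $V$ is the Verma $\fl$-module of highest weight $0$, then $\Delta(V)=\Delta_e$ and we get $H^i(\C e_\alpha,X_0)^T$. The claims follow.
\end{proof}

\begin{lemma}\label{lemN}
The module $N=\theta_sL_{ts}$ is non-zero, and $\Ext^i_\cB(-,N)=0$ for $i>2$.
\end{lemma}

\begin{proof}
By (O1) and (O2), we have $N\neq0$ and $N\cong\theta_s\theta_t\Delta(\C)$. So $\pd N\leq2$ by Lemma~\ref{lempd}. Since $N^\star\cong N$, the claim follows by duality.
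\end{proof}

\begin{lemma}\label{lemM}
The module $M=\Delta_e/\Delta_t$ satisfies $\pd M\leq3$. There is a module $X\in\cB$ with simple top $L_{ts}$ such that $\Ext^3_\cB(M,X)\neq0$.
\end{lemma}

\begin{proof}
By (O3), there is an exact sequence
\[
0\to\Delta_e\to\theta_t\Delta_e\to\Delta_e\to M\to0.
\]
The first three terms have projective dimension at most one, so $\pd M\leq3$. If $\theta_tX=0$, then all extensions from $\theta_t\Delta_e$ to $X$ vanish. In that case the sequence gives
\[
\Ext^3_\cB(M,X)\cong\Ext^2_\cB(\Delta_t,X)\cong\Ext^1_\cB(\Delta_e,X).
\]

Let $X$ be the twist by $n$ of the module $Y$ from (O4). By (O1), $\theta_tX=0$. The weight $ts\cdot0=-\alpha-2\beta$ is dominant for $\fl$, so $L_{ts}$ is integrable for $L$ and is unchanged by the twist. Hence $X$ has simple top $L_{ts}$.

The $\fl$-module $Y_0=(L_s)_0$ is the simple Verma module with highest weight $-\alpha$. Thus $X_0$ is the simple module with lowest weight $\alpha$. By Lemma~\ref{lempd}, $\Ext^1_\cB(\Delta_e,X)\neq0$.
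\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}$($c$)$]
Suppose that $\cB$ is the category of finite length modules over an Auslander-Gorenstein Noether algebra $\Lambda$. Let $*$ denote the linear dual, which exchanges left and right finite length $\Lambda$-modules.

If $M'\in\cB$ has $\pd M'\leq3$, then $\Ext^3_\Lambda(M',-)\cong\Ext^3_\Lambda(M',\Lambda)\otimes_\Lambda-$. The object $\Omega(M')=\Ext^3_\Lambda(M',\Lambda)^*$ of $\cB$ therefore satisfies
\[
\Hom(X,\Omega(M'))\cong\Ext^3_\cB(M',X)^*,\qquad X\in\cB.
\]
By Lemma~\ref{lemM}, $L_{ts}$ is a composition factor of $\Omega(M)$. Since $\theta_s$ is self-adjoint, the last formula also gives $\Omega(\theta_sM)\cong\theta_s\Omega(M)$.

It follows that $N=\theta_sL_{ts}$ is a subquotient of $\Omega(\theta_sM)$. Equivalently, $N^*$ is a subquotient of $\Ext^3_\Lambda(\theta_sM,\Lambda)$. The Auslander condition and (R1) give $j(N^*)\geq3$.

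However, by Lemma~\ref{lemN}, $N^*$ is a non-zero right module of projective dimension at most two. Hence $j(N^*)\leq2$, a contradiction.
\end{proof}

\end{document}
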